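# A short proof of the inductive basis and relative trace theorems for affine and cyclotomic Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ogievetsky and Poulain d'Andecy constructed an inductive basis of the affine and cyclotomic Hecke algebras and used it to prove that relative traces exist and are unique. We give a short, self-contained proof of both results. The cyclotomic basis follows from the affine one by a centralizer argument, with no dimension count or leading-term analysis. The hard case of the trace property reduces to one chain of equalities. The proof works over any commutative ring and for any ideal of relations on the affine generator.

## 1. Statements and earlier work

Let $R$ be a commutative ring and let $z\in R$. Put $A_0=R$. For $n\ge1$, the affine Hecke algebra $A_n$ is the $R$-algebra with generators $\tau^{\pm1},\sigma_1,\dots,\sigma_{n-1}$ and relations

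$$\sigma_i^2=z\sigma_i+1,\qquad \sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\qquad \sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|>1),$$

$$\tau\sigma_1\tau\sigma_1=\sigma_1\tau\sigma_1\tau,\qquad \tau\sigma_i=\sigma_i\tau\quad(i\ge2).$$

Fix any ideal $\mathfrak a\subseteq R[x^{\pm1}]$ and put $E=R[x^{\pm1}]/\mathfrak a$. Let $I_n\subseteq A_n$ be the two-sided ideal generated by all $f(\tau)$ with $f\in\mathfrak a$, and let $I_0=0$. Put $H_n=A_n/I_n$, so that $H_0=R$ and $H_1=E$. We omit the natural maps $H_{n-1}\to H_n$ from the notation, without assuming that they are injective.

The algebras $H(m,1,n)$ of [OP] have $z=q-q^{-1}$ and arise in two *standard cases*.

- **Affine** ($m=\infty$): $\mathfrak a=0$, and $E$ has basis $x^r$, $r\in\mathbb Z$.
- **Cyclotomic** ($1\le m<\infty$): $\mathfrak a$ is generated by $(x-v_1)\cdots(x-v_m)$ with all $v_i\in R^\times$, and $E$ has basis $1,x,\dots,x^{m-1}$.

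Write $c_j=\sigma_1\cdots\sigma_j$, with $c_0=1$. For $0\le j<n$, $\phi\in E$ and $u\in H_{n-1}$, put

$$[j,\phi,u]=c_j^{-1}\,\phi(\tau)\,c_{n-1}\,u\in H_n .$$

**Theorem A (inductive basis).** *For $n\ge1$, the map*

$$\Phi_n:\bigoplus_{j=0}^{n-1}E\otimes_RH_{n-1}\longrightarrow H_n,\qquad(\phi\otimes u)_j\longmapsto[j,\phi,u],$$

*is an isomorphism of right $H_{n-1}$-modules. Hence, if $E$ has an $R$-basis $B$, then $H_n$ has the $R$-basis*

$$u_n\cdots u_1,\qquad u_k=c_{j_k}^{-1}\phi_k(\tau)c_{k-1},\quad 0\le j_k<k,\quad\phi_k\in B.$$

**Theorem B (relative traces).** *Let $D\in R$ and let $\mu:E\to R$ be linear. There is a unique family of linear maps $\operatorname{Tr}_n:H_n\to H_{n-1}$ such that $\operatorname{Tr}_1=\mu$ and, for all $n\ge2$, $a,b\in H_{n-1}$ and $Z\in H_n$:*

- **(T1)** $\operatorname{Tr}_n(aZb)=a\operatorname{Tr}_n(Z)\,b$;
- **(T2)** $\operatorname{Tr}_n(\sigma_{n-1})=D$;
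- **(T3)** $\operatorname{Tr}_n(\sigma_{n-1}^{-1}a\sigma_{n-1})=\operatorname{Tr}_n(\sigma_{n-1}a\sigma_{n-1}^{-1})=\operatorname{Tr}_{n-1}(a)$;
- **(T4)** $\operatorname{Tr}_{n-1}\operatorname{Tr}_n(\sigma_{n-1}Z)=\operatorname{Tr}_{n-1}\operatorname{Tr}_n(Z\sigma_{n-1})$.

In the standard cases, with $\mu(1)=1$, these are the main results of [OP]: Proposition 10, Corollary 11 and Proposition 17. In Section 6 we deduce that paper's results on induced modules, Markov traces and central forms. We do not treat its final application, which computes weights from a separate fusion formula.

### Earlier proofs

There are three main algebraic routes to a basis of the cyclotomic algebra.

1. Ariki and Koike [AK] construct all generic simple modules and count dimensions. Lambropoulou [L] derives inductive bases from their theorem. Chlouveraki and Poulain d'Andecy [CP] also count dimensions, for a larger class of algebras.
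2. One can descend from the affine algebra, as in Kleshchev [K, §7.5] for the degenerate case and Rosso–Savage [RS] for a class containing the cyclotomic Hecke algebras. This method computes leading terms of certain elements of the cyclotomic ideal. It then builds a second affine basis from their products and identifies the part that spans the ideal.
3. The proof in [OP] defines operators on a candidate induced module and checks every defining relation. It lists 26 cases, most of which are left to the reader.

Proofs by monodromy (Broué–Malle–Rouquier) and by Schur–Weyl duality (Sakamoto–Shoji) are surveyed in [M, §2.2].

The Markov traces are due to Lambropoulou [L], extending the Ocneanu–Jones construction [J]. Relative traces were used in [IO], constructed in [OP], and generalized in [CP]. The proof of (T4) in [OP] expands $\sigma_1^{-1}\tau^r\sigma_1\tau^s$ into explicit sums, separately for each sign of $s$, and cancels terms after taking traces.

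### What is new

The contribution is the proof, which has two new steps.

- **Descent (Section 4).** We identify the cyclotomic ideal using only that a certain submodule is stable under the centralizer of $\tau$. This replaces the dimension count, the second affine basis, or the verification of the induced module. Degrees never appear, so the argument works for every ideal $\mathfrak a$.
- **Sliding (Section 5).** We reduce the hard case of (T4) to $n=2$ and show that $\tau$ slides from one argument of a bilinear form to the other. No power of $\tau$ is expanded.

The other ingredients are known, and we prove them in full. The multiplication rules, the formula for $\operatorname{Tr}_n$ and its easier properties follow [OP]. The module in Section 3 is the classical regular representation on affine permutations (compare [IM]). Our check of its braid relation resembles a device in the affine basis theorem of [BK]. No cited result is used as an input.

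## 2. Multiplication rules

We use three identities:

$$c_j\sigma_i=\sigma_{i+1}c_j\qquad(i<j),\tag{1}$$

$$\sigma_i^{-1}h\sigma_i-\sigma_ih\sigma_i^{-1}=z(\sigma_ih-h\sigma_i)\qquad(h\in H_n),\tag{2}$$

$$\sigma_1^{-1}a\sigma_1\,\tau=\tau\,\sigma_1a\sigma_1^{-1}\qquad(a=\phi(\tau)).\tag{3}$$

The first follows from the braid relations, and the second from $\sigma_i^{-1}=\sigma_i-z$. The third says that $a$ commutes with $\sigma_1\tau\sigma_1$.

By (1) and $\sigma_i=\sigma_i^{-1}+z$,

$$\sigma_i[j,\phi,u]=\begin{cases}
[j,\phi,\sigma_iu]&i<j,\\
[j-1,\phi,u]&i=j,\\
[j+1,\phi,u]+z[j,\phi,u]&i=j+1,\\
[j,\phi,\sigma_{i-1}u]&i>j+1.
\end{cases}\tag{4}$$

Clearly

$$\tau^{\pm1}[0,\phi,u]=[0,x^{\pm1}\phi,u].\tag{5}$$

Now let $j\ge1$ and $a=\phi(\tau)$. By (2) and (3),

$$\tau\sigma_1^{-1}a\sigma_1=\sigma_1^{-1}a\sigma_1\tau+z\,\tau\sigma_1a-z\,\tau a\sigma_1 .$$

Multiply on the left by $d=\sigma_j^{-1}\cdots\sigma_2^{-1}$ and on the right by $\sigma_2\cdots\sigma_{n-1}u$. Since $d$ commutes with $\tau$ and $dc_{n-1}=c_{n-1}c_{j-1}^{-1}$, we obtain

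$$\tau[j,\phi,u]=[j,\phi,\tau u]+z[0,x,c_{j-1}^{-1}\phi(\tau)u]-z[0,x\phi,c_{j-1}^{-1}u].\tag{6}$$

Multiplying by $\tau^{-1}$ and rearranging gives

$$\tau^{-1}[j,\phi,\tau u]=[j,\phi,u]-z[0,1,c_{j-1}^{-1}\phi(\tau)u]+z[0,\phi,c_{j-1}^{-1}u].\tag{7}$$

By (4)–(7), the image of $\Phi_n$ is a left ideal. It contains $1=[n-1,1,1]$, so $\Phi_n$ is surjective.

## 3. Theorem A in the affine case

By Section 2 and induction, $A_n$ is spanned by the words

$$w=u_n\cdots u_1,\qquad u_k=c_{j_k}^{-1}\tau^{r_k}c_{k-1},\quad 0\le j_k<k,\quad r_k\in\mathbb Z.$$

It suffices to show that they form a basis for every $n$, since $\Phi_n$ then maps a basis to a basis. By base change, we may assume that $R=\mathbb Z[z]$ is a polynomial ring. The case $n=1$ is clear, so let $n\ge2$.

Let $M$ be the free $R$-module with basis $e_p$, where $p=(p_1,\dots,p_n)$ runs over the integer tuples whose entries are distinct modulo $n$. Let $s_i$ swap positions $i$ and $i+1$. Define

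$$T_ie_p=\begin{cases}e_{s_ip}&p_i<p_{i+1},\\ e_{s_ip}+ze_p&p_i>p_{i+1},\end{cases}
\qquad\quad \rho\,e_p=e_{(p_n+n,\,p_1,\dots,p_{n-1})}.$$

**Relations among the $T_i$.** The quadratic relation and the commutation of distant $T_i$ are immediate. Put $\Delta=T_iT_{i+1}T_i-T_{i+1}T_iT_{i+1}$. The quadratic relations give

$$\Delta T_i=(z-T_{i+1})\Delta,\qquad\Delta T_{i+1}=(z-T_i)\Delta,$$

so $\ker\Delta$ is stable under $T_i$ and $T_{i+1}$. It contains each $e_p$ with $p_i<p_{i+1}<p_{i+2}$, since both triple products just reverse these entries. Such vectors generate $M$ under $T_i$ and $T_{i+1}$. Hence $\Delta=0$.

**The affine generator.** Put $C=T_1\cdots T_{n-1}$. Both $G=\rho$ and $G=C$ satisfy

$$GT_i=T_{i+1}G\quad(i\le n-2),\qquad G^2T_{n-1}=T_1G^2.$$

For $\rho$ this is visible from the definition. For $C$, the first relation is (1), and it gives $C^2=(T_2\cdots T_{n-1})CT_{n-1}=T_1^{-1}C^2T_{n-1}$, which is the second.

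Therefore $X=\rho C^{-1}$ commutes with $T_2,\dots,T_{n-1}$, and

$$XT_1X=\rho\,(T_2\cdots T_{n-1})^{-1}\rho\,C^{-1}=\rho^2T_{n-1}C^{-2}$$

commutes with $T_1$. So $\sigma_i\mapsto T_i$, $\tau\mapsto X$ makes $M$ an $A_n$-module.

**Independence.** Modulo $z$, the operator $T_i$ swaps two entries and $X$ adds $n$ to the first entry. Thus $u_k$ removes the $k$-th entry, adds $r_kn$ to it, and reinserts it in position $j_k+1$.

It follows that $w\,e_{(1,\dots,n)}\equiv e_p\pmod z$ for a tuple $p$ that determines all the $r_k$ and $j_k$. Indeed, $p$ contains the entry $k+r_kn$, and exactly $j_k$ of the entries congruent to $1,\dots,k-1$ precede it.

The vectors $w\,e_{(1,\dots,n)}$ are therefore independent modulo $z$. A nontrivial relation among them in the free module $M$ could be divided by a power of $z$ until it remained nontrivial modulo $z$. So they are independent, and so are the words $w$. ∎

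## 4. Theorem A for an arbitrary ideal

In this section brackets are taken in $A_n$. Let $K$ be the span of those $[j,\phi,u]$ for which $\phi\in\mathfrak a$ or $u\in I_{n-1}$. By the affine case and right exactness of the tensor product, the bracket map induces an isomorphism

$$\bigoplus_{j=0}^{n-1}E\otimes_RH_{n-1}\;\cong\;A_n/K.$$

So we must prove that $K=I_n$. This is clear for $n=1$, and we take $n\ge2$.

Clearly $K\subseteq I_n$. Also $K$ is a left ideal by (4)–(7), because $\phi\in\mathfrak a$ implies $\phi(\tau)\in I_{n-1}$. It therefore suffices to show that the submodule

$$N=\{h\in A_n:\ f(\tau)h\in K\text{ for all }f\in\mathfrak a\}$$

is all of $A_n$.

Since $K$ is a left ideal, *$N$ is stable under left multiplication by every element that commutes with $\tau$.* This includes $\sigma_i^{\pm1}$ for $i\ge2$, and $Y^{\pm1}$, where $Y=\sigma_1\tau\sigma_1$.

The submodule $N$ contains every $[0,\phi,u]$ and every $u\in A_{n-1}$, because

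$$f(\tau)[0,\phi,u]=[0,f\phi,u],\qquad f(\tau)u=[n-1,1,f(\tau)u].$$

Hence it contains $[1,1,u]=\sigma_2\cdots\sigma_{n-1}u$. Next,

$$Y[1,\phi,u]=\sigma_1[0,x\phi,u]=[1,x\phi,u]+z[0,x\phi,u].$$

So $[1,\phi,u]\in N$ if and only if $[1,x\phi,u]\in N$. Starting from $\phi=1$, we get $[1,x^r,u]\in N$ for every $r\in\mathbb Z$. Finally,

$$[j,x^r,u]=\sigma_j^{-1}\cdots\sigma_2^{-1}[1,x^r,u]\in N\qquad(j\ge2).$$

The brackets span $A_n$, so $N=A_n$. ∎

## 5. Proof of Theorem B

Write $\sigma=\sigma_{n-1}$ and, if $n\ge3$, $\sigma'=\sigma_{n-2}$. Note that $\sigma$ commutes with $H_{n-2}$. Put $t_n=c_{n-1}^{-1}\tau c_{n-1}$, so that $t_1=\tau$ and $t_n=\sigma^{-1}t_{n-1}\sigma$. Separating the brackets with $j<n-1$ from those with $j=n-1$ gives:

> **(S)** $H_n$ is spanned by the elements $a\sigma b$ and $\phi(t_n)b$, where $a,b\in H_{n-1}$ and $\phi\in E$. The first type is absent if $n=1$.

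Axioms (T1)–(T3) force

$$\operatorname{Tr}_n(a\sigma b)=Dab,\qquad\operatorname{Tr}_n(\phi(t_n)b)=\mu(\phi)b.\tag{8}$$

This proves uniqueness. For existence, Theorem A lets us define a right $H_{n-1}$-linear map by

$$\operatorname{Tr}_n[j,\phi,u]=\begin{cases}D\,c_j^{-1}\phi(\tau)c_{n-2}\,u&j<n-1,\\ \mu(\phi)\,u&j=n-1.\end{cases}\tag{9}$$

Then $\operatorname{Tr}_1=\mu$, and the second formula in (8) holds. For the first, we may take $a=c_j^{-1}\phi(\tau)c_{n-2}v$ with $j<n-1$ and $v\in H_{n-2}$. Then $a\sigma b=[j,\phi,vb]$, whose trace is $Dab$. This proves (8), and in particular **(T2)**.

**Proof of (T1).** Only left linearity remains. By (8), it holds on the elements $a\sigma b$. On the remaining elements $[n-1,\phi,u]$, rule (4) gives

$$\sigma_i[n-1,\phi,u]=[n-1,\phi,\sigma_iu]\qquad(i\le n-2).$$

Rule (6) gives the same formula for $\tau$ with two extra terms. Their traces are $\pm zD\,\tau\phi(\tau)u$ and cancel. Thus $\operatorname{Tr}_n$ commutes with left multiplication by $\tau,\sigma_1,\dots,\sigma_{n-2}$, and hence also by $\tau^{-1}$.

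**Proof of (T3).** By (2) and (8), the two conjugates of $a$ have the same trace. By (S) for $H_{n-1}$, we may take $a=v\sigma'w$ or $a=\phi(t_{n-1})w$, with $v,w\in H_{n-2}$. Then, respectively,

$$\sigma^{-1}a\sigma=v\sigma'\,\sigma\,(\sigma')^{-1}w\qquad\text{or}\qquad\sigma^{-1}a\sigma=\phi(t_n)w.$$

By (8), the trace is $Dvw$ or $\mu(\phi)w$. In both cases it equals $\operatorname{Tr}_{n-1}(a)$.

**Proof of (T4).** Put $\theta=\theta_n=\operatorname{Tr}_{n-1}\operatorname{Tr}_n$. The identity $\theta(\sigma Z)=\theta(Z\sigma)$ is right $H_{n-2}$-linear in $Z$. Apply (S) to $H_n$, and then to the factor $b$ in $\phi(t_n)b$. For $v\in H_{n-2}$ we have $\phi(t_n)v\sigma'=\sigma^{-1}\phi(t_{n-1})v\,\sigma\sigma'$. So three cases suffice, with $a,b\in H_{n-1}$ and $\phi,\psi\in E$.

*Case 1: $Z=a\sigma b$.* By (T1) and (T3),

$$\theta(\sigma^{-1}Z)=\operatorname{Tr}_{n-1}(a)\operatorname{Tr}_{n-1}(b)=\theta(Z\sigma^{-1}).$$

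Now add $z\theta(Z)$ to both sides.

*Case 2: $Z=\sigma^{-1}a\sigma\sigma'$, with $n\ge3$.* The braid relation gives $Z\sigma=\sigma^{-1}(a\sigma')\sigma\cdot\sigma'$. Hence

$$\theta(Z\sigma)=\operatorname{Tr}_{n-1}\bigl(\operatorname{Tr}_{n-1}(a\sigma')\,\sigma'\bigr)=D\operatorname{Tr}_{n-1}(a\sigma')=\theta(\sigma Z).$$

*Case 3: $Z=\phi(t_n)\psi(t_{n-1})$.* Suppose first that $n\ge3$, and put $g=\sigma\sigma'$. The conjugation $W\mapsto g^{-1}Wg$ sends $\sigma'$ to $\sigma$ and $t_{n-2}$ to $t_{n-1}$, and therefore sends $t_{n-1}$ to $t_n$. By (T1) and (T3),

$$\theta_n(g^{-1}Wg)=\operatorname{Tr}_{n-1}\bigl((\sigma')^{-1}\operatorname{Tr}_{n-1}(W)\,\sigma'\bigr)=\theta_{n-1}(W)\qquad(W\in H_{n-1}).$$

So Case 3 for $n$ follows from Case 3 for $n-1$, and we may assume $n=2$.

Now $Z=\sigma^{-1}a\sigma b$, where $a,b$ are Laurent polynomials in $\tau$. Consider the bilinear form

$$F(a,b)=\theta(\sigma^{-1}a\sigma b\sigma).$$

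Since $H_1$ is commutative, (T1) gives $\theta(\tau W)=\theta(W\tau)$ for all $W\in H_2$. Therefore

$$\begin{aligned}
F(a,\tau b)&=\theta(\tau\,\sigma a\sigma^{-1}b\sigma)&&\text{by (3)}\\
&=\theta(\sigma a\,\sigma^{-1}b\sigma\,\tau)\\
&=\theta(\sigma\cdot a\tau\sigma b\cdot\sigma^{-1})&&\text{by (3)}\\
&=\theta(\sigma^{-1}\cdot a\tau\sigma b\cdot\sigma)&&\text{by (2) and Case 1}\\
&=F(a\tau,b).
\end{aligned}$$

Thus $\tau$, and hence $\tau^{-1}$, slides from one argument of $F$ to the other. Sliding all of $a$ across gives

$$\theta(Z\sigma)=F(a,b)=F(1,ab)=\theta(ab\sigma)=D\mu(ab)=\theta(\sigma Z).\qquad∎$$

## 6. Consequences

**The chain and flatness.** In the standard cases, $1$ belongs to a basis of $E$. By Theorem A, the map $H_{n-1}\to H_n$, $u\mapsto[n-1,1,u]$, is therefore injective. The same words form a basis of $H_n$ for all values of the parameters. At $z=0$ and $\mathfrak a=(x^m-1)$, or $\mathfrak a=0$ for $m=\infty$, the algebra $H_n$ is the group algebra of $G(m,1,n)$. So the deformation is flat, and the basis words are a normal form for this group.

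**Induced modules** ([OP, Proposition 7]). For every left $H_{n-1}$-module $V$, Theorem A gives

$$H_n\otimes_{H_{n-1}}V\cong\bigoplus_{j=0}^{n-1}E\otimes_RV.$$

The generators act by (4)–(7), with $u$ now a vector of $V$. These are the induction formulas of [OP]. No relation needs checking, because the left side is already an $H_n$-module.

**Markov traces** ([L]; [OP, Remark 16]). Put $\operatorname{tr}_n=\operatorname{Tr}_1\circ\cdots\circ\operatorname{Tr}_n$, with $\operatorname{tr}_0=\mathrm{id}_R$. The form $\operatorname{tr}_1$ is central because $H_1$ is commutative. For $n\ge2$, the elements $h$ satisfying $\operatorname{tr}_n(hZ)=\operatorname{tr}_n(Zh)$ for all $Z$ form a subalgebra. It contains $H_{n-1}$ by (T1) and induction, and it contains $\sigma_{n-1}$ by (T4). So $\operatorname{tr}_n$ is central. By (8), for $u\in H_{n-1}$,

$$\operatorname{tr}_n(\sigma_{n-1}u)=D\operatorname{tr}_{n-1}(u),\qquad\operatorname{tr}_n(\phi(t_n)u)=\mu(\phi)\operatorname{tr}_{n-1}(u).\tag{10}$$

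By (S), centrality and (10) determine the family from $\operatorname{tr}_0$.

Let $\varpi$ be the anti-involution fixing the generators. The maps $\varpi\circ\operatorname{Tr}_n\circ\varpi$ also satisfy the conditions of Theorem B, so they equal $\operatorname{Tr}_n$. Hence $\operatorname{tr}_n\circ\varpi=\operatorname{tr}_n$. Applying $\varpi$ to (10) and (S) shows that the same characterization holds with $t_n$ replaced by

$$\varpi(t_n)=\sigma_{n-1}\cdots\sigma_1\tau\sigma_1^{-1}\cdots\sigma_{n-1}^{-1}.$$

For $\mu(1)=1$, this is the existence and uniqueness of Lambropoulou's Markov trace.

**Multiplicative central forms** ([OP, Proposition 21]). Take $D=0$ and any linear form $\mu=\gamma$. Then (9) gives

$$\operatorname{tr}_n[j,\phi,u]=\delta_{j,n-1}\,\gamma(\phi)\operatorname{tr}_{n-1}(u).$$

This is the recursion defining the forms $L_n^\gamma$ of [OP]. They are therefore central and $\varpi$-invariant, with no condition on $\gamma(1)$.
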